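\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OKh}{\mathit{OKh}}
\newcommand{\rOKh}{\overline{\mathit{OKh}}}

\title[The module structure on odd Khovanov homology]
{A short proof of the module structure on odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migdail and Wehrli showed that the reduced odd Khovanov homology of a link is
naturally a module over the exterior algebra of the first homology of its
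branched double cover. We give a short proof that works directly in the complex
of Ozsv\'ath, Rasmussen, and Szab\'o. Its main step replaces the case analysis
behind the dot-sliding homotopy by the fact that merges are surjective and
splits are injective.
\end{abstract}

\maketitle

\section{Introduction}

The odd Khovanov complex of Ozsv\'ath, Rasmussen, and Szab\'o \cite{ORS} is a
cube of exterior algebras, designed with the Floer homology of branched double
covers in mind. Migdail and Wehrli found that the ordinary homology of the cover
already acts on the resulting invariant. Write $\OKh(L)$ and $\rOKh(L)$ for the
unreduced and reduced odd Khovanov homology of a link $L$, write $\Sigma(L)$ for
the double cover of $S^3$ branched along $L$, and let $U$ be a distant unknot.
The main theorem of \cite{MW26} and its unreduced form (Theorems~1 and~2 there)
read as follows.

\begin{theorem}\label{thm:module}
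Let $L\subset\RR^3$ be a nonempty link. For sign assignments of either type, the
dot maps make $\rOKh(L)$ a module over $\Lambda^*H_1(\Sigma(L);\ZZ)$, and they
make $\OKh(L)$ a module over $\Lambda^*H_1(\Sigma(L\cup U);\ZZ)$. The same holds
with any commutative unital ring in place of $\ZZ$.
\end{theorem}

We also reprove the naturality of these modules \cite[Section~4.5]{MW26}.

\begin{theorem}\label{thm:natural}
Let $F\subset\RR^3\times I$ be a cobordism from $L$ to $L'$, and let
$\Phi\colon\OKh(L)\to\OKh(L')$ be the map defined by a movie of $F$. If
$z\in\Lambda^*H_1(\Sigma(L\cup U))$ and $z'\in\Lambda^*H_1(\Sigma(L'\cup U))$
have the same image in $\Lambda^*H_1(\Sigma(F\cup\id_U))$, then
\[
\Phi(v\cdot z)=\Phi(v)\cdot z'\qquad\text{for all }v\in\OKh(L).
\]
The same holds for reduced homology, with $U$ omitted. In particular, the modules
of Theorem~\ref{thm:module} are link invariants.
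\end{theorem}

The difficulty in Theorem~\ref{thm:module} is to show that a dot can slide
through a crossing along one of its two strands, up to homotopy. In even Khovanov
homology this is a local computation, and the homotopy is the reversed saddle
\cite{HN,BS}. In the odd theory the signs are not local, so one must also show
that the reversed saddle anticommutes with the differentials at all other
crossings. Two proofs are known to us. Manion \cite[Section~3]{Ma}, lifting an
argument of Jaeger \cite{Ja}, compares the commutation signs in a table of
sixteen pairs of two-saddle configurations. The proof in \cite{MW26}, which goes
back to \cite{Mi}, relies on this table for one type of sign assignment and on a
modification of it for the other. Ebert and Schelstraete \cite{ES} give a local
proof in the super $\mathfrak{gl}_2$-foam category of \cite{SV}, which reaches
the complex of \cite{ORS} through a comparison theorem between the two
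constructions.

Our proof, in Proposition~\ref{prop:slide}, needs neither the table nor foams. We
define the homotopy by dividing the difference of the two dot maps by the saddle
map, so there are no signs to choose. On each square face, the error term is
killed by composing with the saddle on either side. Since merges are surjective
and splits are injective, the error vanishes unless the face is a ladybug. On a
ladybug, its vanishing is the rule that defines the type of the sign assignment.

That argument is the new part of this paper. Multiplying by dots on the right,
and expressing naturality through bimodules, are both suggested in
\cite[Section~6]{MW26}. The matching of circles in Lemma~\ref{lem:ladybug} is the
ladybug matching of Lipshitz and Sarkar \cite{LS}, which was related to odd sign
assignments by Sarkar, Scaduto, and Stoffregen \cite{SSS}. The topological
arguments are standard and parallel those of \cite{MW26}. No result of
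\cite{Ma,Mi,ES,MW26} is used in our proofs. We do not revisit the applications
in \cite{MW26}.

\medskip\noindent\textbf{Conventions.}
Links and cobordisms are smooth and oriented, and homology has integer
coefficients unless stated otherwise. The two preimages of $\infty\in S^3$ in a
branched double cover are labeled $\infty_+$ and $\infty_-$, consistently along
cobordisms. Our modules are right modules; Remark~\ref{rem:left} converts them
to the left modules of \cite{MW26}.

\medskip\noindent\textbf{Organization.}
\textbf{Section~\ref{s:prelim}} recalls the complex, its sign assignments, and
the coloring module. Theorem~\ref{thm:module} is proved in
\textbf{Section~\ref{s:module}}, and Theorem~\ref{thm:natural} in
\textbf{Section~\ref{s:cob}}.

\section{Preliminaries}\label{s:prelim}

\subsection{The Odd Khovanov Complex}\label{ss:complex}

We recall the definitions of \cite[Section~1]{ORS}. Let $D$ be a diagram of $L$.
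For a resolution $D_\alpha$, let $V_\alpha$ be the free abelian group on its
circles, and put $C_\alpha=\Lambda^*V_\alpha$. A point $p$ of $D$ away from the
crossings lies on one circle of each resolution, and we denote that generator of
$V_\alpha$ by $p$ as well. It depends only on the edge of $D$ containing $p$.

An edge $\alpha\to\beta$ of the cube of resolutions is a surgery along a short
arc at one crossing. Each such arc carries a fixed arrow. At one end of the edge
there are two circles involved in the surgery; let $w$ be their difference.
\begin{itemize}
\item For a \emph{merge}, $V_\beta=V_\alpha/(w)$, and the edge carries the
quotient map $\pi\colon C_\alpha\to C_\beta$.
\item For a \emph{split}, $V_\alpha=V_\beta/(w)$, and the edge carries the map
$\sigma\colon C_\alpha\to C_\beta$ that sends the class of $u\in C_\beta$ to
$w\wedge u$. Here $w$ is the circle to the left of the arrow minus the circle to
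its right. (The opposite convention amounts to reversing all arrows.)
\end{itemize}
Since $w$ is part of a basis,
\begin{equation}\label{eq:exact}
\pi\text{ is surjective with kernel }C_\alpha\wedge w,\qquad
\sigma\text{ is injective with image }C_\beta\wedge w.
\end{equation}

The complex is $C(D)=\bigoplus_\alpha C_\alpha$. Its differential $d$ is the sum
of these maps, multiplied by signs that make every square face anticommute. Its
homology is $\OKh(L)$. The subalgebras of the $C_\alpha$ generated by
differences of circles form a subcomplex $\overline C(D)$, whose homology is
$\rOKh(L)$.

\subsection{Sign Assignments and Ladybugs}\label{ss:ladybug}

Consider a square face in which two crossings $c$ and $c'$ change. We name its
vertices and its signed edge maps as follows:
\begin{equation}\label{eq:face}
\begin{tikzcd}
C_{00}\ar[r,"\delta_0"]\ar[d,"\delta'_0"'] & C_{10}\ar[d,"\delta'_1"]\\
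C_{01}\ar[r,"\delta_1"'] & C_{11}
\end{tikzcd}
\qquad\qquad \delta_1\delta'_0=-\delta'_1\delta_0.
\end{equation}
The face is a \emph{ladybug} if the arcs at $c$ and $c'$ have all their endpoints
on one circle $Z$ of $D_{00}$, alternating around it. The two arcs then lie on
opposite sides of $Z$, the maps $\delta_0,\delta'_0$ are splits, and
$\delta_1,\delta'_1$ are merges. Both composites are zero, so the signs on such a
face are fixed by a convention. Up to orientation-preserving homeomorphism of
$S^2$ there are two kinds of ladybug with arrows, and reversing one arrow
exchanges them. One \emph{type} of sign assignment requires the product of the
four signs to be $+1$ on the first kind and $-1$ on the second. The other type
requires the opposite. Both types exist \cite[Lemma~1.2]{ORS}.

We restate this convention without arrows. The four endpoints cut $Z$ into four
segments. Walk along a surgery arc to one of its ends and turn onto $Z$. By the
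definition of the $0$-resolution, the turn that leads to the overstrand is always
the same one, say the left turn. Since the two arcs lie on opposite sides of $Z$,
left turns from $c$ and left turns from $c'$ run around $Z$ in opposite
directions. So the segments are alternately \emph{upper}, belonging to the
overstrand at both ends, and \emph{lower}, belonging to the understrand at both
ends.

Either surgery puts the two upper segments on different circles. Matching the
circles that contain the same upper segment gives the \emph{upper identification}
$C_{10}=C_{01}$. The lower segments give the \emph{lower identification}, which
is the opposite matching. In both cases we identify $C_{00}=C_{11}$, and all
uninvolved circles, in the evident way.

\begin{lemma}\label{lem:ladybug}
For one type of sign assignment, every ladybug satisfies
\begin{equation}\label{eq:ladybug}
\delta'_0=\eta\,\delta_0,\qquad \delta'_1=-\eta\,\delta_1
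\qquad\text{for some }\eta=\pm1
\end{equation}
under the upper identification. For the other type, the same holds under the
lower identification.
\end{lemma}

\begin{proof}
Under the upper identification, the two unsigned merges are equal, and the two
unsigned splits differ by a sign $\kappa$. Thus \eqref{eq:ladybug} says that the
product of the four signs is $-\kappa$. The sign $\kappa$ is unchanged by
orientation-preserving homeomorphisms, and it changes when one arrow is reversed.
So it is $+1$ on one kind of ladybug and $-1$ on the other, and exactly one type
prescribes the product $-\kappa$. The lower identification replaces $\kappa$ by
$-\kappa$, and so corresponds to the other type.
\end{proof}

In the notation of \cite{MW26}, the first type is Y and the second is X.
\emph{From now on we use the first type.} For the second, exchange the words over
and under, upper and lower, and up and down in everything that follows.

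\subsection{Colorings and the Branched Double Cover}

\begin{definition}
The \emph{coloring module} $\Col(D)$ is the abelian group generated by the edges
of $D$ (crossingless circles count as edges), with the relations
\begin{equation}\label{eq:col}
p=q,\qquad r+r'=p+q
\end{equation}
at each crossing. Here $p,q$ are the edges on the overstrand and $r,r'$ are those
on the understrand. Let $\Col(D)^{red}$ be the subgroup of elements with
coefficient sum zero.
\end{definition}

Put $A(L)=H_1(\Sigma(L),\{\infty_+,\infty_-\})$. Place $U$ in a ball around
$\infty$ that misses $L$. The preimage of this ball consists of two balls in
$\Sigma(L)$, and it is a copy of $S^2\times I$ in $\Sigma(L\cup U)$. By excision,
\begin{equation}\label{eq:U}
A(L)=H_1(\Sigma(L\cup U),S^2\times I)=H_1(\Sigma(L\cup U)).
\end{equation}
For a point $p$ of $D$, take the vertical ray from the corresponding point of $L$
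up to $\infty$. Its preimage in $\Sigma(L)$ is an arc $\widehat p$, which we
orient from $\infty_+$ to $\infty_-$. The next lemma is classical; see
\cite{Pr}.

\begin{lemma}\label{lem:col}
The assignment $p\mapsto[\widehat p\,]$ is an isomorphism $\Col(D)\to A(L)$. It
restricts to an isomorphism $\Col(D)^{red}\to H_1(\Sigma(L))$.
\end{lemma}

\begin{proof}
Take the Wirtinger presentation of $\pi_1(S^3\setminus L,\infty)$, and let
$g_\pm$ be the lift of a generator $g$ that starts at $\infty_\pm$. The first
homology of the unbranched cover, relative to $\{\infty_+,\infty_-\}$, is
generated by the $g_\pm$ subject to the lifts of the Wirtinger relations. Filling
in the branch locus kills its meridians $g_++g_-$. After this, a letter
$g^{\pm1}$ contributes $g_+$ when read from $\infty_+$, and $-g_+$ when read from
$\infty_-$. Both lifts of a relation $r'=p^{\pm1}rp^{\mp1}$ therefore give
$r'_+=2p_+-r_+$, which is \eqref{eq:col}. The path $p_+$ is homotopic to
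$\widehat p$ in $\Sigma(L)$, so the first claim follows. For the second,
$H_1(\Sigma(L))$ is the kernel of the boundary map on $A(L)$, and all the arcs
$\widehat p$ have the same boundary.
\end{proof}

\section{The Module Structure}\label{s:module}

\subsection{Dot Maps}\label{ss:dots}

For a point $p$ of $D$, define the \emph{dot map} $y_p$ on each $C_\alpha$ by
\[
y_p(v)=v\wedge p.
\]
It commutes with merges, which are algebra homomorphisms, and with splits, which
multiply on the left. So $y_p$ is a chain map, and $C(D)$ is a complex of right
modules over the exterior algebra on the edges of $D$.

\subsection{Sliding a Dot Through a Crossing}

\begin{proposition}\label{prop:slide}
If $p$ and $q$ lie on the overstrand of a crossing $c$, just before and just
after $c$, then $y_p$ and $y_q$ are chain homotopic.
\end{proposition}

\begin{proof}
Put $f=y_p-y_q$. Write $d=\delta+\delta'$, where $\delta$ is the sum of the edge
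maps that change $c$. Recall that $f$ commutes with every edge map.

\emph{Step 1: the homotopy.}
Consider one edge map $\delta\colon C_\alpha\to C_\beta$ at $c$. In both
resolutions of $c$, the points $p$ and $q$ lie on different local strands. Hence
$p-q=\pm w$ at the end of the edge with more circles, and $p-q=0$ at the other
end. In particular, $f\delta=\delta f=0$. We claim that there is a map
$h\colon C_\beta\to C_\alpha$ with
\begin{equation}\label{eq:h}
h\delta=f\ \text{ on }C_\alpha,\qquad \delta h=f\ \text{ on }C_\beta.
\end{equation}
If $\delta$ is a merge, then $f$ vanishes on its kernel by \eqref{eq:exact}, so
$h\delta=f$ defines $h$. As $\delta h\delta=\delta f=0$ and $\delta$ is
surjective, $\delta h=0=f$ on $C_\beta$. If $\delta$ is a split, then $f$ takes
values in its image by \eqref{eq:exact}, so $\delta h=f$ defines $h$. As
$\delta h\delta=f\delta=0$ and $\delta$ is injective, $h\delta=0=f$ on
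$C_\alpha$.

Let $h$ now denote the sum of these maps, so that $\delta h+h\delta=f$ on $C(D)$.
It remains to show that $\delta'h+h\delta'=0$. This map has one component for
each face \eqref{eq:face} involving $c$, namely
\[
E=\delta'_0h_0+h_1\delta'_1\colon C_{10}\longrightarrow C_{01},
\]
where $h_i$ is the map associated with $\delta_i$.

\emph{Step 2: reduction to ladybugs.}
By \eqref{eq:face} and \eqref{eq:h},
\begin{align*}
E\delta_0&=\delta'_0h_0\delta_0-h_1\delta_1\delta'_0=\delta'_0f-f\delta'_0=0,\\
\delta_1E&=-\delta'_1\delta_0h_0+\delta_1h_1\delta'_1=-\delta'_1f+f\delta'_1=0.
\end{align*}
So $E=0$ if $\delta_0$ is a merge, and also if $\delta_1$ is a split. Otherwise,
the endpoints of the arc at $c$ lie on one circle of $D_{00}$, and surgery at
$c'$ puts them on different circles. This means that the face is a ladybug.

\emph{Step 3: ladybugs.}
The points $p$ and $q$ lie on the two upper segments, so the upper identification
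$C_{10}=C_{01}$ commutes with $f$. By \eqref{eq:ladybug} and \eqref{eq:h},
\[
E=\eta\,(\delta_0h_0-h_1\delta_1)=\eta\,(f-f)=0.\qedhere
\]
\end{proof}

\subsection{The Action on Homology}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
By Subsection~\ref{ss:dots}, the exterior algebra on the edges of $D$ acts on
$\OKh(L)$. The first relation in \eqref{eq:col} holds for this action by
Proposition~\ref{prop:slide}. The second already holds in every $V_\alpha$,
because either resolution of a crossing joins each of $p,q$ to a different one of
$r,r'$. So the action descends to $\Lambda^*\Col(D)$, which is
$\Lambda^*H_1(\Sigma(L\cup U))$ by Lemma~\ref{lem:col} and \eqref{eq:U}.

For any point $p$, we have $C(D)=\overline C(D)\oplus(\overline C(D)\wedge p)$ as
complexes. Hence $\rOKh(L)$ is a subgroup of $\OKh(L)$. Differences of dot maps
preserve $\overline C(D)$, so this subgroup is a module over
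$\Lambda^*\Col(D)^{red}=\Lambda^*H_1(\Sigma(L))$.

The homotopies and the splitting survive tensoring with a commutative ring
$\Bbbk$, and $H_1(-;\Bbbk)=H_1(-;\ZZ)\otimes\Bbbk$. This proves the last claim.
\end{proof}

\begin{remark}\label{rem:left}
Let $L$ have $\ell$ components, and let $\rho$ be the automorphism of $C(D)$ that
acts by $(-1)^{(j-\ell)/2}$ in quantum degree $j$. Since $y_p$ lowers $j$ by $2$,
it anticommutes with $\rho$. The dot map of \cite{MW26} is left multiplication by
$p$ with a sign depending on the resolution, and it equals $x_p=y_p\rho$; compare
\cite[Section~6.2]{MW26}. The $x_p$ therefore anticommute, square to zero, and
satisfy the same linear relations as the $y_p$. This gives the left modules of
\cite{MW26}. If $F$ ends at a link with $\ell'$ components, then $\Phi$ has
quantum degree $\chi(F)$, so $\Phi\rho=(-1)^{|F|}\rho\Phi$ with
$|F|=(\chi(F)+\ell-\ell')/2$. For the left action of a class of exterior degree
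$k$, Theorem~\ref{thm:natural} thus acquires the sign $(-1)^{k|F|}$ that appears
in \cite{MW26}.
\end{remark}

\section{Naturality Under Link Cobordisms}\label{s:cob}

\subsection{Elementary Cobordisms}

For a cobordism $F$ from $L$ to $L'$, put
$A(F)=H_1(\Sigma(F),\{\infty_+,\infty_-\}\times I)$. As in \eqref{eq:U}, this is
$H_1(\Sigma(F\cup\id_U))$, compatibly with the inclusions of the two ends.

The map $\Phi$ of a movie is the composite of the maps of its elementary steps
\cite{Pu,MW24}. A planar isotopy just carries along the circles, the points $p$,
and the arcs $\widehat p$. A change of arrows, or of sign assignment within a
type, multiplies each $C_\alpha$ by a sign \cite[Lemmas~2.2 and~2.3]{ORS}. These
steps are plainly module isomorphisms.

Every other step $D\to D'$ is a Reidemeister move, a birth, a death, or a saddle
inside a disk $\Delta$. We use only the following feature of the definition of
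its chain map: each matrix entry is an integer combination of composites of
merges, splits, births, and deaths of resolution circles, all performed inside
$\Delta$. Here a birth acts by the inclusion of exterior algebras, and a death by
left contraction with the dual of the dying circle. Call a point of the diagram
\emph{outer} if it lies outside $\Delta$.

\begin{lemma}\label{lem:elementary}
Let $F$ be such a step.
\begin{enumerate}
\item For an outer point $p$, we have $\Phi y_p=y_p\Phi$, and the classes of $p$
in $A(L)$ and $A(L')$ have the same image in $A(F)$.
\item For a Reidemeister move or a birth, outer points generate $A(L)$, and
$A(L')\to A(F)$ is an isomorphism.
\item For a death or a saddle, outer points generate $A(L')$, and $A(L)\to A(F)$
is surjective. Its kernel is zero for a death. For a saddle, it is generated by
$p-q$, where $p$ and $q$ are outer points on the same edge of $D'$.
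\end{enumerate}
\end{lemma}

\begin{proof}
Right multiplication by $p$ commutes with merges, splits, and births. It also
commutes with left contraction by the dual of a circle not containing $p$. This
gives $\Phi y_p=y_p\Phi$. The rest of (1) holds because $F$ is a product outside
$\Delta$.

For the generation statements we use Lemma~\ref{lem:col}. In the diagrams
concerned, an overstrand (a maximal arc with no undercrossing) lies entirely in
$\Delta$ only if it is the middle piece of the lowest strand in a second or third
Reidemeister move. By \eqref{eq:col}, such a piece equals $2p-r$ for overstrands
$p$ and $r$ that leave $\Delta$.

For a Reidemeister move, $\Sigma(F)$ is a product. For a death or a saddle, the
part of $F$ over $\Delta$ is an unknotted disk in a $4$-ball, whose branched
double cover is again a $4$-ball. It is attached to $\Sigma(L)\times I$ as a
$3$-handle or a $2$-handle, respectively. A $3$-handle does not change $H_1$,
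which settles deaths and, after reversing time, births. The $2$-handle is
attached along the preimage of the core of the band. Pulling this core up to
$\infty$ shows that its preimage has class $\pm[\widehat p-\widehat q\,]$, where
$p$ and $q$ lie on the two strands joined by the band. We may choose them to be
outer and on the same side of the band, hence on the same edge of $D'$.
\end{proof}

\subsection{General Cobordisms}

Write $R_L=\Lambda^*A(L)$ and $R_F=\Lambda^*A(F)$. The inclusions of the ends
make $R_F$ an $(R_L,R_{L'})$-bimodule.

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
It suffices to construct a map of right $R_{L'}$-modules
\[
\Theta_F\colon\OKh(L)\otimes_{R_L}R_F\longrightarrow\OKh(L')
\qquad\text{with}\qquad\Theta_F(v\otimes1)=\Phi(v).
\]
Indeed, the hypothesis on $z$ and $z'$ gives
$(v\cdot z)\otimes1=(v\otimes1)\cdot z'$, and we can apply $\Theta_F$.

First let $F$ be elementary. In case (2) of Lemma~\ref{lem:elementary}, we have
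$R_F=R_{L'}$, and $\Phi$ is $R_L$-linear by (1). So we may put
$\Theta_F(v\otimes u)=\Phi(v)\cdot u$. In case (3), the source of $\Theta_F$ is
$\OKh(L)$ for a death, and $\OKh(L)/\OKh(L)\cdot(p-q)$ for a saddle. The map
$\Phi$ descends to this quotient, because
$\Phi(v\cdot(p-q))=\Phi(v)\cdot(p-q)=0$. The resulting map $\Theta_F$ is
$R_{L'}$-linear by (1), since outer points generate $A(L')$.

Now let $F$ consist of $F_1\colon L\to M$ followed by $F_2\colon M\to L'$. Since
$H_0(\Sigma(M),\{\infty_+,\infty_-\})=0$, the Mayer--Vietoris sequence shows that
$A(F)$ is $A(F_1)\oplus A(F_2)$ with the two images of $A(M)$ identified. Taking
exterior algebras gives $R_F=R_{F_1}\otimes_{R_M}R_{F_2}$, and we put
$\Theta_F=\Theta_{F_2}\circ(\Theta_{F_1}\otimes\id)$. Induction on the length of
the movie completes the construction.

The reduced statement follows by restricting to $\rOKh(L)\subset\OKh(L)$ and
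$H_1(\Sigma(L))\subset A(L)$. Finally, if $F$ is the trace of an isotopy, then
$A(L)\cong A(F)\cong A(L')$, and the Reidemeister isomorphism $\Phi$ is an
isomorphism of modules.
\end{proof}

\end{document}
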